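\documentclass{amsart}

\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\HE}{\mathbb{H}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fV}{\mathfrak{V}}
\newcommand{\wild}{\operatorname{wild}}

\begin{document}

\title{Cotorsion-freeness beyond abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
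Eda and Fischer characterized the cotorsion-free abelian groups by three conditions on homomorphisms from fundamental groups of Peano continua, and asked what becomes of these conditions for non-abelian groups. We characterize, by infinite words, all groups that are homomorphically Hausdorff relative to every Peano continuum, and we show that a one-dimensional Peano continuum tests this property if and only if it has uncountably many wild points. We also show that the four conditions form a strict hierarchy and determine the solvable varieties in which they coincide.
\end{abstract}

\maketitle

\section{Introduction and statement of main results}

This paper determines what remains of the Eda--Fischer characterization of cotorsion-free groups \cite{EF} when commutativity is dropped. We find the spaces that take over the role of the Hawaiian Earring, and we decide all implications between the conditions in their theorem.

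For an open cover $\cU$ of a path-connected space $X$, let $\pi(\cU,x)$ be the normal subgroup of $\pi_1(X,x)$ generated by the classes $[\alpha\cdot\beta\cdot\alpha^-]$, where $\alpha$ is a path starting at $x$ and $\beta$ is a loop in a member of $\cU$. The intersection of all $\pi(\cU,x)$ is the \emph{Spanier group} of $X$. Given a homomorphism $h:\pi_1(X,x)\to G$, we put
\[I(h)=\bigcap_{\cU}h(\pi(\cU,x)).\]

\subsection{The abelian theorem}

Following \cite{EF}, a group $G$ is \emph{homomorphically Hausdorff} relative to $X$ if $I(h)=1$ for all such $h$, and \emph{Spanier-trivial} relative to $X$ if every such $h$ kills the Spanier group. The \emph{Hawaiian Earring} $\HE$ is a shrinking wedge of a sequence of circles. Coning off its odd-numbered circles and, separately, its even-numbered circles gives the \emph{Griffiths twin cone}. We call a group \emph{cotorsion-free} if it contains no copy of $\Q$, of $\Z/p\Z$, or of the $p$-adic integers $\mathbb{J}_p$, for any prime $p$. For abelian groups this is equivalent to having no nonzero cotorsion subgroup \cite[\S2]{EF}.

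Throughout, (1)--(4) refer to the following conditions on a group $G$:
\begin{itemize}
\item[(1)] $G$ is cotorsion-free.
\item[(2)] $G$ is homomorphically Hausdorff relative to every Peano continuum.
\item[(3)] $G$ is homomorphically Hausdorff relative to $\HE$.
\item[(4)] $G$ is Spanier-trivial relative to the Griffiths twin cone.
\end{itemize}

\begin{theorem}[Eda--Fischer {\cite[Theorem~1.5]{EF}}]\label{EF}
For abelian groups, \textup{(1)--(4)} are equivalent.
\end{theorem}

Eda and Fischer ask for a group-theoretic characterization of (2) among all groups, and for the classes of groups in which (3) or (4) implies (2) \cite[Question~1.8]{EF}.

The abelian theory has since been developed further. Herfort and Hojka \cite{HH} described cotorsion groups by infinite systems of equations. Conner, Herfort, Kent and Pave\v{s}i\'c \cite{CHKP} proved that $\overline{H}/H$ is cotorsion whenever $H$ contains the commutator subgroup of the fundamental group of a Peano continuum, the closure being taken in the shape topology.

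On the non-abelian side, residually n-slender groups satisfy (2) \cite[\S5]{EF}; the definition is recalled in \S\ref{prelim}. Corson showed that a group of cardinality less than $2^{\aleph_0}$ is n-slender unless it receives a nontrivial homomorphism from the fundamental group of the harmonic archipelago \cite{Corson2019}, and that the latter is isomorphic to the fundamental group of the twin cone \cite{Corson2025}. Hence (2), (3) and (4) agree for groups of cardinality less than $2^{\aleph_0}$. Conner, Corson and Kent \cite{CCK} proved that torsion-free residually finite groups of such cardinality are n-slender. We are not aware of an earlier example separating any two of (1)--(4).

\subsection{Infinite words and a tree of circles}

A \emph{word} over a countable alphabet is a linearly ordered family of letters and their inverses in which each letter occurs finitely often. Two words are identified if their restrictions to every finite set of letters agree in the free group. Over the alphabet $a_1,a_2,\dots$, the resulting group is $\cH=\pi_1(\HE)$ \cite{Eda1992}.

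Let $V$ be the set of finite binary sequences. Write $|v|$ for the length of $v$, and say that $u$ is \emph{above} $v$, or $u\succeq v$, if $u$ extends $v$ or equals it.

\begin{definition}
A word in the letters $a_v$ ($v\in V$) is \emph{admissible} if, for each $v$, it can be cut into finitely many subwords, each of which uses either only letters above $v$ or no letters above $v$. Let $\cT$ be the group of elements represented by admissible words, and $F\leqslant\cT$ the free group of finite words. Let $R_n$ be the normal closure in $F$ of $\{a_v\mid |v|\geqslant n\}$.
\end{definition}

The group $\cT$ has a geometric model. Join each $v\in V$ to $v0$ and $v1$ by edges of length $2^{-|v|}$. The completion of this tree is a dendrite $B$, which contains the Cantor set $\mathcal{E}$ of infinite binary sequences as its set of ends. Attach a circle $C_v$ of length $2^{-|v|}$ at each vertex $v$. The result is a one-dimensional Peano continuum $\TT$, and $\pi_1(\TT)\cong\cT$ (Lemma~\ref{words}). Test spaces have been used for other local properties of fundamental groups by Brazas and Fischer \cite{BF}.

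\subsection{Main results}

Our first theorem answers the first of the two questions.

\begin{theorem}\label{char}
For an arbitrary group $G$, the following are equivalent:
\begin{itemize}
\item[(a)] $G$ is homomorphically Hausdorff relative to every Peano continuum.
\item[(b)] $G$ is homomorphically Hausdorff relative to $\TT$.
\item[(c)] $\bigcap_{n}h(R_n)=1$ for every homomorphism $h:\cT\to G$.
\end{itemize}
\end{theorem}

Let $\wild(X)$ be the set of points at which $X$ is not semilocally simply-connected. The next theorem identifies all one-dimensional Peano continua that can replace $\TT$.

\begin{theorem}\label{test}\
\begin{itemize}
\item[(a)] Let $X$ be a one-dimensional Peano continuum with $\wild(X)$ uncountable. Then every group that is homomorphically Hausdorff relative to $X$ satisfies \textup{(2)}.
\item[(b)] There is a group which fails \textup{(2)} but is homomorphically Hausdorff relative to every Peano continuum $X$ with $\wild(X)$ countable.
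\end{itemize}
\end{theorem}

For example, the Menger curve and the Sierpi\'nski carpet and triangle all test (2). The remaining two theorems concern the second question.

\begin{theorem}\label{hier}
For arbitrary groups, \textup{(2)$\Rightarrow$(3)$\Rightarrow$(4)$\Rightarrow$(1)}. For nilpotent groups, \textup{(1)} and \textup{(4)} are equivalent, and for nilpotent groups of class at most $2$, so are \textup{(1)}, \textup{(3)} and \textup{(4)}. None of the three implications can be reversed in general:
\begin{itemize}
\item[(a)] some nilpotent group of class $2$ satisfies \textup{(3)} but not \textup{(2)};
\item[(b)] some nilpotent group of class $3$ satisfies \textup{(4)} but not \textup{(3)};
\item[(c)] some locally free group satisfies \textup{(1)} but not \textup{(4)}.
\end{itemize}
\end{theorem}

\begin{theorem}\label{var}
Let $\fV$ be a variety of solvable groups.
\begin{itemize}
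\item[(a)] Each of the implications \textup{(3)$\Rightarrow$(2)}, \textup{(4)$\Rightarrow$(2)} and \textup{(1)$\Rightarrow$(2)} holds throughout $\fV$ if and only if all torsion-free groups in $\fV$ are abelian.
\item[(b)] Each of the implications \textup{(4)$\Rightarrow$(3)} and \textup{(1)$\Rightarrow$(3)} holds throughout $\fV$ if and only if all torsion-free groups in $\fV$ are nilpotent of class at most $2$.
\end{itemize}
\end{theorem}

Theorems~\ref{char} and~\ref{test} are proved in \S\ref{secwords} and \S\ref{secwild}, and Theorem~\ref{var} in \S\ref{secvar}. Theorem~\ref{hier} consists of Lemma~\ref{easy}, Theorem~\ref{class2}, Proposition~\ref{nilex} and Corollary~\ref{locfree}. We have not been able to settle the following:

\begin{question}
(a) Does (1) imply (2) for countable groups? Equivalently, is every countable torsion-free group that contains no copy of $\Q$ n-slender? (b) Does Theorem~\ref{var} have an analogue for non-solvable varieties?
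\end{question}

\section{Some algebraic preliminaries}\label{prelim}

Let $\cH_n\leqslant\cH$ be the group of words in $a_n,a_{n+1},\dots$, and let $N_n$ be its normal closure. Then $\cH=\langle a_1,\dots,a_{n-1}\rangle\ast\cH_n$, and $I(h)=\bigcap_n h(N_n)$ for every $h:\cH\to G$. Put $P=\Z^\N$, with unit vectors $e_n$. Exponent sums define an epimorphism $\sigma:\cH\to P$ with $\sigma(a_n)=e_n$. For every prime $p$, linear algebra in $P/pP$ provides a homomorphism $\lambda_p:P\to\Z/p\Z$ with $\lambda_p(e_n)=1$ for all $n$.

We shall use Higman's equations \cite{Higman,HH}. Given $c_n,d_n\in\cH_n$ and $k_n\in\N$ for all $n\geqslant m$, there are $x_n\in\cH_n$ with
\begin{equation}\label{higman}
x_n=c_n(d_nx_{n+1})^{k_n}\qquad(n\geqslant m).
\end{equation}
Indeed, repeated substitution inserts letters of ever larger index, and so converges to a word.

A group is \emph{n-slender} if every homomorphism from $\cH$ to it kills some $\cH_n$. Free groups and free abelian groups are n-slender \cite{Higman,Eda1992}, and the class is closed under subgroups and extensions. A group is \emph{residually n-slender} if it embeds in a product of n-slender groups. Such groups satisfy (2) \cite[\S5]{EF}. Hence, if $X$ is a Peano continuum, $h:\pi_1(X,x)\to G$ is a homomorphism and $G/L$ is residually n-slender, then $I(h)\leqslant L$.

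Let $\cG$ be the fundamental group of the twin cone. It equals its own Spanier group, and it is a quotient of $\cH$ in which all the $a_n$ are trivial \cite[\S1, \S4]{EF}. Thus (4) says that every homomorphism $\cG\to G$ is trivial. In particular, (4) is closed under subgroups, products and extensions.

\begin{lemma}\label{easy}
For all groups, \textup{(2)$\Rightarrow$(3)$\Rightarrow$(4)$\Rightarrow$(1)}. For nilpotent groups, \textup{(1)$\Rightarrow$(4)}.
\end{lemma}

\begin{proof}
The first implication is trivial. The second holds because each $\cH_n$ maps onto $\cG$, and the third follows from Theorem~\ref{EF} applied to abelian subgroups.

Let $G$ be nilpotent and cotorsion-free, with upper central series $(Z_i)$. Then $Z_1$ satisfies (4) by Theorem~\ref{EF}. Each $Z_{i+1}/Z_i$ embeds in $\operatorname{Hom}(G,Z_i/Z_{i-1})$, so it satisfies (4) by induction. Hence so does $G$.
\end{proof}

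We also need the following three results. An element of a free group is \emph{primitive} if it belongs to a basis.

\begin{theorem}[Eda \cite{Eda2011}]\label{atomic}
Every homomorphism from $\cH$ to a free product $A_1\ast A_2$ maps some $\cH_n$ into a conjugate of $A_1$ or of $A_2$.
\end{theorem}

\begin{theorem}[Corson \cite{Corson2025}]\label{corson}
The group $\cG$ is isomorphic to the fundamental group of the harmonic archipelago. In particular, it is locally free.
\end{theorem}

\begin{theorem}[Baumslag--Steinberg \cite{BS,Baumslag}]\label{BS}
Let $w$ be a nontrivial element of the free group of rank $r$ that is neither primitive nor a proper power. If elements of a free group satisfy $w(g_1,\dots,g_r)=g^k$ with $k>1$, then $\langle g_1,\dots,g_r,g\rangle$ has rank less than $r$.
\end{theorem}

\section{Infinite words and Peano continua}\label{secwords}

Let $\TT_v$ be the part of $\TT$ at and above the vertex $v$. We base $\TT$ at its root. Since $B$ is simply-connected, any other point of $B$ would serve equally well.

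\begin{lemma}\label{words}
Collapsing $B$ to a point induces an isomorphism $\pi_1(\TT)\to\cT$. The letter $a_v$ corresponds to the loop that runs through $B$ to $v$, around $C_v$, and back.
\end{lemma}

\begin{proof}
The quotient $\TT/B$ is a Hawaiian Earring with circles $C_v$. The space $\TT$ is the inverse limit of the finite graphs obtained by collapsing all $\TT_v$ with $|v|=n$, and $\pi_1(\TT)$ injects into the inverse limit of their fundamental groups \cite{EK}. This injection factors through $\pi_1(\TT/B)$, so our homomorphism is injective. A loop traverses the edge below $v$ only finitely often, so its word is admissible.

Conversely, let $W$ be admissible. For each $n$, it decomposes into finitely many pieces, each of which is a single letter $a_u^{\pm1}$ with $|u|<n$ or a maximal subword lying above one vertex $v$ with $|v|=n$. The decomposition for $n+1$ refines that for $n$. Let $\beta_n$ be a loop that visits the pieces in order, travelling in $B$ between them. It runs around $C_u$ for a piece of the first kind and pauses at $v$ for a piece of the second kind. We can obtain $\beta_{n+1}$ from $\beta_n$ by replacing each pause at $v$ with a loop in $\TT_v$. The $\beta_n$ then converge uniformly to a loop representing $W$.
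\end{proof}

\begin{proposition}\label{universal}
Every Peano continuum $X$ with base point $x$ has open covers $\cU_n$ with the following property: for any choice of $w_n\in\pi(\cU_n,x)$, there is a based map $f:\TT\to X$ with $w_n\in f_\#(R_n)$ for all $n$.
\end{proposition}

\begin{proof}
Put $\cU_0=\{X\}$. For $n\geqslant1$, choose finite indexed covers $\cU_n$ by nonempty path-connected open sets of diameter less than $1/n$. Do this so that each $U\in\cU_n$ lies in a designated \emph{parent} $\widehat U\in\cU_{n-1}$, and every member of $\cU_{n-1}$ is a parent. Choose points $x_U\in U$ and paths $\eta_U$ in $\widehat U$ from $x_{\widehat U}$ to $x_U$. We arrange that there are $O_n\in\cU_n$ with $\widehat O_{n+1}=O_n$, $x_{O_n}=x$ and $\eta_{O_n}$ constant. Let $\tau_X$ be constant and $\tau_U=\tau_{\widehat U}\cdot\eta_U$.

For $U\in\cU_n$, let $U^\ast$ be the union of the members of $\cU_n$ that meet $U$. Note that $U^\ast\subseteq(\widehat U)^\ast$. A \emph{$U$-lasso}, or lasso of level $n$, is an element $[\tau_U\cdot\beta\cdot\tau_U^-]$ with $\beta$ a loop in $U^\ast$. If $U,U'\in\cU_n$ intersect, a \emph{$(U,U')$-link} is an element $[\tau_U\cdot\gamma\cdot\tau_{U'}^-]$ with $\gamma$ a path in $U\cup U'$ from $x_U$ to $x_{U'}$. Observe the following:
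\begin{itemize}
\item[(i)] If $g$ and $g'$ are $(U,U')$-links, then $g'g^{-1}$ is a $U$-lasso.
\item[(ii)] For $n\geqslant1$, every $(U,U')$-link is a $(\widehat U,\widehat{U'})$-link.
\item[(iii)] For each $n$, the links of level $n$ generate $\pi_1(X,x)$.
\end{itemize}
For (iii), subdivide a loop into paths that lie in members of $\cU_n$, beginning and ending with $O_n$.

Fix one link $g_{U,U'}$ for each intersecting pair, with $g_{X,X}=1$. Let $E$ be the set of all elements $g_{U,U'}\,g_{\widehat U,\widehat{U'}}^{-1}$. By (i) and (ii), these are lassos, finitely many on each level, and every $g_{U,U'}$ lies in $\langle E\rangle$. By (i) and (iii), for each $n$ the group $\pi_1(X,x)$ is generated by $E$ and the lassos of level $n$. Moreover, each defining generator of $\pi(\cU_n,x)$ is conjugate to a lasso of level $n$. Hence there is a finite set $S_n$ of lassos of level $n$ such that $w_n$ lies in the normal closure of $S_n$ in $\langle E\cup S_n\rangle$.

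Choose integers $0=d_0<d_1<\cdots$ and label each vertex $v$ with $d_n\leqslant|v|<d_{n+1}$ by a set $U(v)\in\cU_n$. Labels are inherited along edges, except that on entering level $d_{n+1}$ a label is replaced by one of its children. If the $d_n$ grow fast enough, we can arrange that each $U\in\cU_n$ labels at least as many vertices as there are $U$-lassos in our finite collection of level $n$.

Put $f(v)=x_{U(v)}$. Map an edge by $\eta_U$ if the label changes to $U$ along it, and by a constant otherwise. Map the circles at vertices labelled $U$ to the loops $\beta$ of the chosen $U$-lassos, using each one, and map any remaining circles by constants. Everything above $v$ is then mapped into $U(v)^\ast$. The diameters of these sets tend to $0$, so $f$ extends continuously to $\mathcal{E}$. By construction, $E\subseteq f_\#(F)$ and $S_n\subseteq\{f_\#(a_v)\mid |v|\geqslant n\}$. Therefore $w_n\in f_\#(R_n)$.
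\end{proof}

\begin{proof}[Proof of Theorem~\ref{char}]
Clearly (a) implies (b). For every open cover $\cU$ of $\TT$, all but finitely many $C_v$ lie in members of $\cU$, so $\pi(\cU)$ contains some $R_n$. Thus (b) implies (c).

Assume (c), let $X$ be a Peano continuum, and let $g\in I(h)$ for some $h:\pi_1(X,x)\to G$. With the covers of Proposition~\ref{universal}, write $g=h(w_n)$ with $w_n\in\pi(\cU_n,x)$. For the resulting map $f$, we get $g\in\bigcap_n hf_\#(R_n)=1$.
\end{proof}

\section{The wild set}\label{secwild}

\begin{proof}[Proof of Theorem~\ref{test}(a)]
We construct a map $\rho:X\to\TT$ such that every $\rho_\#(\pi(\cU,x))$ contains some $R_n$. Then $\bigcap_nh(R_n)\leqslant I(h\rho_\#)$ for all $h:\cT\to G$, and Theorem~\ref{char} applies.

The closed uncountable set $\wild(X)$ contains a nonempty perfect set $Z$. We may assume that $x\in Z$. Every neighborhood of a point of $Z$ contains a simple closed curve, since otherwise the image of each loop in it would be a dendrite.

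We shall choose connected open sets $U_v$, arcs $J_v$, and an increasing sequence of finite trees in $X$ containing $x$, with union $D$, such that:
\begin{itemize}
\item[(i)] $\overline{U_{v0}}$, $\overline{U_{v1}}$ and $J_v$ are pairwise disjoint subsets of $U_v$, and $U_{v0}$ and $U_{v1}$ have diameter less than $2^{-|v|}$;
\item[(ii)] $J_v$ meets $D$ exactly in its endpoints, and these are joined by an arc in $D\cap U_v$.
\end{itemize}
Start with $U_\varnothing=X$ and the tree $\{x\}$, and treat the $v$ in order of length. When we reach $v$, the current tree $D'$ contains a point $p_v\in Z\cap U_v$. We only enlarge a tree by attaching arcs that meet it in a single endpoint.

Choose a connected open neighborhood $O\subseteq U_v$ of $p_v$ such that $O\cap D'$ lies in one component of $D'\cap U_v$. Let $S\subseteq O$ be a simple closed curve. After attaching at most two arcs in $O$, the tree meets $S$ in at least two points. It cannot contain $S$, so some subarc of $S$ meets it exactly in its two endpoints. Let $J_v$ be the middle third of this subarc, and attach the outer thirds to the tree. Now choose distinct $p_{v0},p_{v1}\in Z$ in the component of $U_v\setminus J_v$ that contains $p_v$. Attach arcs within this component so that the tree contains both points, and give them small neighborhoods $U_{v0},U_{v1}$. All later steps take place away from $J_v$, so (i) and (ii) hold.

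Let $K=\bigcap_n\bigcup_{|v|=n}\overline{U_v}$. This is a Cantor set, naturally identified with $\mathcal{E}$, and it misses every $J_v$. Outside $\bigcup_{|v|=n}U_v$ only finitely many steps have any effect, so $Y_0=D\cup K$ and $Y=Y_0\cup\bigcup_vJ_v$ are closed. Map $K$ onto $\mathcal{E}$ by this identification, and map both endpoints of $J_v$ to $v$. By (i), this is a continuous map from a closed subset of $Y_0$ to the absolute retract $B$. Extend it to $\rho:Y_0\to B$, and let $\rho$ wrap $J_v$ once around $C_v$. The result is continuous on $Y$, because each $J_u$ that meets $U_v$ is mapped into $\TT_v$.

A map from a closed subset of a one-dimensional metric space to a Peano continuum extends over the whole space, by the Kuratowski--Dugundji theorem \cite{Dugundji}. So we may extend $\rho$ over $X$.

By (ii), $J_v$ is part of a loop in $U_v$ that otherwise lies in $D$. Join this loop to $x$ by a path in $D$. Since $\rho(D)\subseteq B$, the resulting class is mapped to $a_v$. It lies in $\pi(\cU,x)$ once $|v|$ is large. Thus $F\leqslant\rho_\#(\pi_1(X,x))$, and $\rho_\#(\pi(\cU,x))$ is a normal subgroup of this image that contains almost all $a_v$. Hence it contains some $R_n$.
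\end{proof}

For part (b), let $M$ be the group of bounded functions $\mathcal{E}\to\Z$ modulo those of countable support. The following argument is Dudley's \cite{Dudley}.

\begin{lemma}\label{dudley}
The group $M$ is n-slender.
\end{lemma}

\begin{proof}
Let $\|m\|$ be the least integer $k\geqslant0$ such that $|m(y)|\leqslant k$ for all but countably many $y$. This is a norm with $\|km\|=|k|\,\|m\|$. Suppose that $\phi:\cH\to M$ and $c_n\in\cH_n$ satisfy $\phi(c_n)\neq0$ for all $n$. Solve \eqref{higman} with $d_n=1$ and $k_n=\|\phi(c_n)\|+2$, and put $m_n=\phi(x_n)$. Then $m_n=\phi(c_n)+k_nm_{n+1}$. So no two consecutive $m_n$ vanish, and $\|m_n\|\geqslant2\|m_{n+1}\|$ whenever $m_{n+1}\neq0$. It follows that $\|m_1\|\geqslant2^n$ for every $n$, which is absurd.
\end{proof}

Let $X$ be a Peano continuum and $\psi$ a homomorphism defined on $\pi_1(X,x)$. We say that $\psi$ \emph{detects} a loop $\beta$ if $\psi([\alpha\cdot\beta\cdot\alpha^-])\neq1$ for one, and hence every, path $\alpha$ from $x$ to its base point. Let $\wild(\psi)$ be the set of points all of whose neighborhoods contain a detected loop. This is a closed subset of $\wild(X)$. If it is empty, then $\psi$ kills some $\pi(\cU,x)$. At each of its points there is a null sequence of detected loops based at that point, by local path-connectedness.

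\begin{proof}[Proof of Theorem~\ref{test}(b)]
Let $\sigma_v:\cT\to\Z$ be the exponent sum of $a_v$. For $y\in\mathcal{E}$, with initial segments $y|n$, define a homomorphism $\chi_y:\cT\to\{\pm1\}$ by
\[\chi_y(w)=(-1)^{\lambda_2(\sigma_{y|0}(w),\,\sigma_{y|1}(w),\,\dots)}.\]
Then $\chi_y(a_v)=-1$ exactly when $y$ extends $v$. Let $\cT$ act on $M$ by $(w\cdot m)(y)=\chi_y(w)m(y)$, and put $G=M\rtimes\cT$.

Consider the homomorphism $h:\pi_1(\TT\vee S^1)=\cT\ast\Z\to G$ that is the identity on $\cT$ and sends the generator of $\Z$ to the constant function $\mathbf 1$. For every $n$,
\[\sum_{|v|=n}(\mathbf 1-a_v\cdot\mathbf 1)=2\cdot\mathbf 1.\]
Each summand lies in the normal closure of $a_v$ in the image of $h$. So $2\cdot\mathbf 1\in I(h)$, and $G$ fails (2).

Now let $\wild(X)$ be countable and let $h:\pi_1(X,x)\to G$ be any homomorphism. Since $\cT$ is residually free, $I(h)\leqslant M$. Let $\bar h$ be the composition of $h$ with $G\to\cT$. Let $r_v:\cT\to\cT$ delete all letters that are not above $v$, and put $A_v=\wild(r_v\bar h)$. These are compact subsets of $\wild(X)$, and $A_u\subseteq A_v$ if $u\succeq v$.

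We claim that $A_u\cap A_v=\emptyset$ if $u$ and $v$ are incomparable. Otherwise, interleaving two null sequences of loops gives a homomorphism $\phi:\cH\to\cT$ such that neither $r_u\phi$ nor $r_v\phi$ kills any $\cH_n$. Van Kampen's theorem, applied at the edge below $u$, splits $\cT$ as a free product. One factor consists of words using only letters above $u$ and is killed by $r_v$. The other consists of words using no such letters and is killed by $r_u$. This contradicts Theorem~\ref{atomic}.

Let $\mathcal{E}_0$ be the set of ends $y$ with $A_{y|n}\neq\emptyset$ for all $n$. The sets $\bigcap_nA_{y|n}$, for $y\in\mathcal{E}_0$, are nonempty and pairwise disjoint subsets of $\wild(X)$. Hence $\mathcal{E}_0$ is countable.

Fix $v$ with $A_v=\emptyset$. Let $M_v$ be the group of restrictions of elements of $M$ to the set $[v]$ of ends extending $v$. Let $K_v$ be the common kernel of $r_v$ and the finitely many $\sigma_u$ with $u\preceq v$. It acts trivially on $M_v$, so there is a quotient map $q:G\to M_v\rtimes(\cT/K_v)$.

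Suppose that $\wild(qh)\neq\emptyset$. A null sequence of detected loops then defines $\phi:\cH\to\pi_1(X,x)$ with $qh\phi(a_n)\neq1$ for all $n$. Since $A_v=\emptyset$ and $\Z$ is n-slender, $\bar h\phi(\cH_n)\leqslant K_v$ for some $n$. So $qh\phi$ maps $\cH_n$ into $M_v$, which embeds in $M$. This contradicts Lemma~\ref{dudley}. Therefore $qh$ kills some $\pi(\cU,x)$.

Thus every $m\in I(h)$ vanishes at all but countably many points of $[v]$ whenever $A_v=\emptyset$. These countably many sets $[v]$ cover $\mathcal{E}\setminus\mathcal{E}_0$, so $m=0$.
\end{proof}

\section{Nilpotent groups and the Hawaiian Earring}\label{secnil}

\begin{theorem}\label{class2}
Every cotorsion-free nilpotent group $G$ of class at most $2$ is homomorphically Hausdorff relative to $\HE$.
\end{theorem}

As in \cite[\S3]{EF}, we shall produce a homomorphism from the profinite integers $\widehat{\Z}$. The new point is to control the conjugators in $N_n$.

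\begin{proof}
Let $h:\cH\to G$ be a homomorphism, which we may assume to be onto, and let $g\in I(h)$. Write $Z$ for the center of $G$. For $c\in G$, the map $w\mapsto[c,h(w)]$ is a homomorphism $\cH\to Z$. By Theorem~\ref{EF}, $[c,g]=1$. Hence $g\in Z$.

Let $u_1,u_2,\dots$ be integers. Commutators in $G$ are central and bimultiplicative, and $G$ is generated by $h(a_1),\dots,h(a_{n-1})$ and $h(\cH_n)$. Since $g^{u_n}\in h(N_n)$, we can therefore write
\[g^{u_n}=h\Big(s_n\prod_{i<n}[a_i,t_{i,n}]\Big)\qquad\text{with }s_n,t_{i,n}\in\cH_n.\]
Using \eqref{higman}, first for each fixed $i$ and then once more, find $T_{i,n}\in\cH_n$ for $n>i$, and $Y_n\in\cH_n$, such that
\[T_{i,n}=t_{i,n}T_{i,n+1}^{\,n+1},\qquad Y_n=s_n\big([a_n,T_{n,n+1}]\,Y_{n+1}\big)^{n+1}.\]
Put $X_n=h\big(Y_n\prod_{i<n}[a_i,T_{i,n}]\big)$. Then
\[g^{u_n}X_{n+1}^{n+1}=h(s_n)\,h\big([a_n,T_{n,n+1}]Y_{n+1}\big)^{n+1}\prod_{i<n}h\big([a_i,t_{i,n}][a_i,T_{i,n+1}]^{n+1}\big)=X_n.\]

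Since $Z$ is torsion-free and contains no copy of $\Q$, no nontrivial element of $Z$ is divisible by every positive integer. For $c\in G$ we have $[c,X_n]=[c,X_{n+1}]^{n+1}$ for all $n$, so $[c,X_n]=1$. Thus all $X_n$ lie in $Z$, and in additive notation
\[X_1\equiv\sum_{i=1}^n i!\,u_i\,g\pmod{(n+1)!\,Z}\qquad(n\in\N).\]
Every $\mu\in\widehat{\Z}$ has the form $\sum_i i!\,u_i$. So there is an element of $Z$, necessarily unique, that is congruent to $\mu g$ modulo $mZ$ for every $m\in\N$. This defines a homomorphism $\widehat{\Z}\to Z$ with $1\mapsto g$. Its image is cotorsion, because $\widehat{\Z}$ is algebraically compact \cite[\S2]{EF}. Hence $g$ is trivial.
\end{proof}

We turn to the examples. For $x,y\in P$, let $x\otimes y$ be the matrix $(x_iy_j)$. Let $\widetilde\Sigma$ be the additive group of symmetric integer $\N\times\N$ matrices of finite rank. Let $\Sigma$ be its quotient by the finitely supported diagonal matrices of trace zero. All the matrices $e_n\otimes e_n$ represent the same element $z\in\Sigma$, which has infinite order. A diagonal matrix of finite rank is finitely supported, so the off-diagonal entries embed $\Sigma/\langle z\rangle$ in a product of copies of $\Z$.

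The formula
\begin{equation}\label{action}
x\cdot(k,y,c)=(k,\;y+kx,\;c+k\,x\otimes x+x\otimes y+y\otimes x)
\end{equation}
defines an action of $P$ on $\Z\times P\times\Sigma$. Put
\[G_3=(\Z\times P\times\Sigma)\rtimes P,\qquad G_2=(0\times P\times\Sigma)\rtimes P.\]
These groups are nilpotent of class $3$ and $2$, respectively. Let $\mathbb{D}$ be the Peano continuum formed by joining the wild points of two Hawaiian Earrings by an arc. Then $\pi_1(\mathbb{D})=\cH\ast\cH$.

\begin{proposition}\label{nilex}
The group $G_2$ satisfies \textup{(3)} but not \textup{(2)}. The group $G_3$ satisfies \textup{(4)} but not \textup{(3)}.
\end{proposition}

\begin{proof}
Both groups are iterated extensions of subgroups of products of copies of $\Z$, so they satisfy (4). By Lemma~\ref{easy} and Theorem~\ref{class2}, $G_2$ satisfies (3).

Define $h:\pi_1(\mathbb{D})\to G_2$ by using $\sigma$ to map the first free factor onto the acting group $P$ and the second onto $0\times P\times0$. For every $n$, the commutator $(e_n-1)\cdot(0,e_n,0)=(0,0,2z)$ lies in the image of the normal closure of the $n$th circle of the first earring. Hence $I(h)\neq1$.

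Define $h:\cH=\langle a_1\rangle\ast\cH_2\to G_3$ by $h(a_1)=(1,0,0)$ and by mapping $\cH_2$ into the acting group through $\sigma$. For every $n\geqslant2$, we have $(e_n-1)^2\cdot(1,0,0)=(0,0,2z)\in h(N_n)$. Hence $I(h)\neq1$.
\end{proof}

\section{Solvable varieties}\label{secvar}

For a monic polynomial $f\in\Z[t]$ with $f(0)=\pm1$, put $L(f)=(\Z[t]/(f))\rtimes\langle t\rangle$, where $\langle t\rangle$ is infinite cyclic and acts by multiplication. Let $\Phi_p$ be the $p$th cyclotomic polynomial.

\begin{lemma}\label{nilvar}
For $j=2,3$, the group $G_j$ lies in the variety generated by $L((t-1)^j)$.
\end{lemma}

\begin{proof}
The group $G_j$ is a quotient of the group $\widetilde G_j$ defined in the same way with $\widetilde\Sigma$ in place of $\Sigma$. Each finitely supported integer row vector $\ell$ gives a homomorphism
\[\widetilde G_3\to\Z^3\rtimes\langle t\rangle,\qquad((k,y,c),x)\mapsto((k,\ell y,\ell c\ell^{T}),t^{\ell x}),\]
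where $t\cdot(k,y,c)=(k,y+k,c+k+2y)$. These homomorphisms separate points, since the matrices $c$ are symmetric. Over $\Q$, the action of $t$ is a single unipotent Jordan block. Clearing denominators embeds the target in $L((t-1)^3)$. Likewise, $\widetilde G_2$ is mapped into $(0\times\Z^2)\rtimes\langle t\rangle$, which embeds in $L((t-1)^2)$.
\end{proof}

\begin{proposition}\label{cyclo}
For every prime $p$, the variety generated by $L(\Phi_p)$ contains a group that satisfies \textup{(4)} but not \textup{(3)}, and a group that satisfies \textup{(3)} but not \textup{(2)}.
\end{proposition}

\begin{proof}
Let $\zeta$ be a primitive $p$th root of unity. For any homomorphism $\chi:P\to\langle\zeta\rangle$, the group $E_\chi=\Z[\zeta]\rtimes_\chi P$ embeds in $(\Z[\zeta]\rtimes\langle\zeta\rangle)\times P$. It therefore lies in the variety and satisfies (4), being an extension of $\Z[\zeta]$ by $P$. Take $\chi=\zeta^{\lambda_p}$. Define $h:\cH\to E_\chi$ by $h(a_1)=1\in\Z[\zeta]$ and $h|_{\cH_2}=\sigma$. Then $\zeta-1\in h(N_n)$ for all $n$, so $E_\chi$ fails (3).

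For the second example, let $Q_n=(\Z/p\Z)^n$, let $\Lambda_n=\Z[Q_n]$, and let $\nu_n\in\Lambda_n$ be the sum of all elements of $Q_n$. The group $P$ acts on $\Lambda_n$ through its first $n$ coordinates modulo $p$. Put
\[\widetilde M=\Big\{(r_n)\in\prod_n\Lambda_n\ \Big|\ \sup_n|\operatorname{supp}r_n|<\infty\Big\},\qquad\Delta=\bigoplus_n\Z\nu_n\leqslant\widetilde M.\]
Let $\Delta_0\leqslant\Delta$ be generated by the differences $\nu_n-\nu_{n+1}$, and put
\[G=(\widetilde M/\Delta_0)\rtimes P.\]
The characters of $Q_n$ separate the elements of $\Lambda_n$. So $\widetilde M\rtimes P$ embeds in a product of groups $E_\chi$, and $G$ lies in the variety. The $\nu_n$ all represent the same central element $z\in G$, which has infinite order.

Map the first factor of $\pi_1(\mathbb{D})$ onto the acting group by $\sigma$. Map the second factor to $\widetilde M/\Delta_0$ by $w\mapsto(\sigma(w)_n\cdot1_{Q_n})_n$. The image of the normal closure of the $n$th circle of the second earring contains the class $z$ of $\nu_n$. So $G$ fails (2).

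It remains to verify (3). Put $\overline\Lambda_n=\Lambda_n/\Z\nu_n$, a free abelian group. Since $|\operatorname{supp}\nu_n|=p^n$, we have $\widetilde M\cap\prod_n\Z\nu_n=\Delta$. Hence the natural maps from $G$ to the n-slender groups $\overline\Lambda_n\rtimes\Z^n$ have common kernel $\langle z\rangle$. In particular, $G$ satisfies (4).

Let $h=(\delta,\theta):\cH\to G$ be a homomorphism, so that $\delta(ww')=\delta(w)+\theta(w)\delta(w')$. Then $I(h)\leqslant\langle z\rangle$. Let $\delta_n:\cH\to\overline\Lambda_n$ and $\theta_n:\cH\to Q_n$ be the induced maps. For each $n$, both are trivial on some $\cH_k$.

\emph{Case 1: $\theta(\cH_k)\leqslant pP$ for some $k$.} The subgroup $A=(\widetilde M/\Delta_0)\times pP$ is abelian, normal and cotorsion-free. It contains $h(\cH_k)$, and $A\cap h(\cH)$ has finite index in $h(\cH)$. Let $g_1,\dots,g_r$ be coset representatives. For $n\geqslant k$, the group $h(N_n)$ is the image of $(\cH_n)^r$ under the homomorphism
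\[\psi:(\cH_k)^r\to A,\qquad(w_i)\mapsto\prod_ig_ih(w_i)g_i^{-1}.\]
The domain of $\psi$ is the fundamental group of a product of $r$ earrings, in which every $\pi(\cU)$ contains some $(\cH_n)^r$. So $I(h)\leqslant I(\psi)=1$ by Theorem~\ref{EF}.

\emph{Case 2: there is no such $k$.} Then $|\theta_n(\cH_k)|\to\infty$ as $n\to\infty$, for each $k$. Otherwise the image of $\cH_k$ in $P/pP$ would inject into some $Q_n$, and a smaller $\cH_{k'}$ would put us in Case~1.

For $r\in\overline\Lambda_n$, let $\|r\|$ be the least size of the support of a representative. This function is subadditive and $Q_n$-invariant, and $\sup_n\|\delta_n(w)\|<\infty$ for each $w$. We claim that there are $k$ and $b$ with
\[\|\delta_n(w)\|\leqslant b\qquad\text{for all }w\in\cH_k\text{ and all }n.\]
If not, choose inductively $k_1<k_2<\cdots$, elements $w_i\in\cH_{k_i}$ and indices $n_i$ such that
\[\|\delta_{n_i}(w_i)\|>i+\sup_n\|\delta_n(w_1\cdots w_{i-1})\|\qquad\text{and}\qquad\delta_{n_i}(\cH_{k_{i+1}})=0.\]
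The word $w=w_1w_2\cdots$ then has $\|\delta_{n_i}(w)\|>i$ for all $i$, which is impossible.

Choose $n_0$ so that $p^n>3b$ and $|\theta_n(\cH_k)|>b$ for all $n\geqslant n_0$, and fix such an $n$. For $w\in\cH_k$, the element $\delta_n(w)$ has a unique representative $d_n(w)\in\Lambda_n$ with support of size at most $b$. The map $d_n$ satisfies the cocycle identity, because the error is a multiple of $\nu_n$ with support of size at most $3b$.

The set $d_n(\cH_k\cap\ker\theta_n)$ is a $\theta_n(\cH_k)$-invariant subgroup of $\Lambda_n$. A generic element of this subgroup has as its support the union of the supports of all its elements. That union therefore has at most $b$ points. It is also a union of cosets of $\theta_n(\cH_k)$, so it is empty. In particular, $d_n(w^p)=0$ for all $w\in\cH_k$. The composition of $d_n$ with the augmentation $\Lambda_n\to\Z$ is a homomorphism, and so it vanishes.

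Increase $k$ so that $\delta_n(\cH_k)=0$ for $n<n_0$, and put $d_n=0$ for these $n$. Then $d=(d_n):\cH_k\to\widetilde M$ is a cocycle. The difference between $\delta$ and the class of $d$ is a homomorphism $\cH_k\to\langle z\rangle$, which vanishes after we increase $k$ once more.

Finally, the coordinatewise augmentation $\epsilon:\widetilde M\to\Z^\N$ is $P$-invariant and injective on $\Delta$. It induces a homomorphism $G\to\Z^\N/\epsilon(\Delta_0)$ that is trivial on the acting group and injective on $\langle z\rangle$. This homomorphism kills $h(\cH_k)$, and hence $h(N_k)$. Thus $I(h)=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{var}]
Each of (1)--(4) implies torsion-freeness. So the ``if'' statements follow from Theorems~\ref{EF} and~\ref{class2}, together with Lemma~\ref{easy}.

Suppose that $\fV$ contains a non-abelian torsion-free group. By Lemma~\ref{dichotomy} below, it contains $L((t-1)^2)$ or some $L(\Phi_p)$. By Lemma~\ref{nilvar} and Propositions~\ref{nilex} and~\ref{cyclo}, it contains a group satisfying (3), hence also (4) and (1), but not (2).

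Similarly, suppose that $\fV$ contains a torsion-free group that is not nilpotent of class at most $2$. Then it contains $L((t-1)^3)$ or some $L(\Phi_p)$, and hence a group satisfying (4) and (1) but not (3).
\end{proof}

The following lemma is in the spirit of the classical dichotomies for solvable varieties \cite{Groves}. We include a direct proof.

\begin{lemma}\label{dichotomy}
Let $j\in\{1,2\}$, and let $\fV$ be a variety that contains neither $L((t-1)^{j+1})$ nor any $L(\Phi_p)$. Then every torsion-free solvable group $S\in\fV$ is nilpotent of class at most $j$.
\end{lemma}

\begin{proof}
We may assume that $\Z\in\fV$. We first prove:

\smallskip
$(\ast)$ \emph{If $A$ is a torsion-free abelian normal subgroup of $E\in\fV$ and $s\in E$, then $(s-1)^jA=0$.}
\smallskip

Let $t$ act as $s$, and put $A_0=\Z[t^{\pm1}]a$ for a nonzero $a\in A$. The group $A_0\rtimes\langle t\rangle$ embeds in $E\times\Z$, so it lies in $\fV$. Let $f$ generate the annihilator of $a$ in $\Q[t^{\pm1}]$.

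Suppose that $f(\alpha)=0$ for a complex number $\alpha\neq0,1$. Passing to a quotient and then to subgroups, we see that $\fV$ contains $\Z[\alpha^{\pm k}]\rtimes\langle t\rangle$, with $t$ acting as $\alpha^k$, for every $k\in\N$. If $\alpha$ is a root of unity, one of these groups is an $L(\Phi_p)$. If not, their product contains $\Z\wr\Z$, which maps onto $L(\Phi_2)$. Both possibilities are excluded. Hence $f=(t-1)^i$ up to a unit, and $A_0\cong\Z[t]/((t-1)^i)$. Since $L((t-1)^{j+1})\notin\fV$, we get $i\leqslant j$. This proves $(\ast)$.

By induction on the derived length, $S'$ is nilpotent of class at most $2$. So $Z(S')$ and $S'/Z(S')$ are torsion-free abelian groups on which $S/S'$ acts. On either one, the operators $u=s-1$ and $u'=s'-1$ commute and have square zero by $(\ast)$. Moreover, $0=(ss'-1)^2=2uu'$. Thus $uu'=0$, and $S$ is nilpotent.

Suppose that the class of $S$ exceeds $j$. Dividing by a term of the upper central series, which preserves torsion-freeness, we may assume that it is $j+1$. If $j=1$, then each $\langle S',a\rangle$ is an abelian normal subgroup and so is central by $(\ast)$. This is a contradiction.

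Let $j=2$. Torsion-free $2$-Engel groups have class at most $2$ by Levi's theorem \cite[\S12.3]{Robinson}, so there are $a,s\in S$ with $[a,s,s]\neq1$. Pass to a central quotient $E$ of $\langle a,s\rangle$ in which $\gamma_3(E)\cong\Z$. Then $g\mapsto[a,s,g]$ is a nontrivial homomorphism $E\to\gamma_3(E)$. Nielsen transformations of the pair $(a,s)$ change $[a,s]$ at most by inversion modulo $\gamma_3(E)$, so we may arrange that $[a,s,a]=1\neq[a,s,s]$. Now $A=\langle a,[a,s],[a,s,s]\rangle$ is an abelian normal subgroup of $E$, and $(s-1)^2a$ has infinite order. After dividing by the torsion subgroup of $A$, this contradicts $(\ast)$.
\end{proof}

\section{The Griffiths twin cone and locally free groups}\label{secfree}

Recall that a direct limit of locally free groups is locally free. Indeed, lift a finite subset of the limit to some stage, and pass to a later stage at which it generates a subgroup of least rank. From there on, the maps between these subgroups are epimorphisms of free groups of equal finite rank, and hence isomorphisms.

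\begin{proposition}\label{killQ}
Let $L$ be a locally free group and let $D\leqslant L$ be isomorphic to $\Q$. Then the quotient of $L$ by the normal closure of $D$ is locally free.
\end{proposition}

\begin{proof}
Let $S\subseteq L$ be a finite set containing a nontrivial element of $D$. Among the finitely generated subgroups containing $S$, choose one, $L_0$, of least rank. The group $L_0\cap D$ is infinite cyclic; let $w$ generate it. Roots in $L$ are unique and $D$ is divisible, so every root of $w$ lies in $D$. Hence $w$ is not a proper power in $L_0$. If $w$ were not primitive in $L_0$, then by Theorem~\ref{BS} adjoining its square root would lower the rank. So $w$ is primitive.

Thus $L$ is the directed union of finitely generated subgroups $L_0$ for which $L_0\cap D$ is generated by a primitive element. The quotient of each such $L_0$ by the normal closure of $L_0\cap D$ in $L_0$ is free. The group in question is the direct limit of these quotients.
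\end{proof}

\begin{corollary}\label{locfree}
The group $\cG$ has a nontrivial locally free quotient that contains no copy of $\Q$. This quotient satisfies \textup{(1)} but not \textup{(4)}.
\end{corollary}

\begin{proof}
By \cite[Theorem~1.6]{EF}, there is an epimorphism $\chi:\cG\to\Z/2\Z$. Consider the normal subgroups $N$ of $\cG$ with $N\leqslant\ker\chi$ and $\cG/N$ locally free. This family contains the trivial subgroup by Theorem~\ref{corson}, and it is closed under unions of chains. Let $N$ be a maximal member.

The group $K=\cG/N$ is nontrivial, so it fails (4). If $K$ contained a copy $D$ of $\Q$, then $\chi$ would vanish on $D$, and Proposition~\ref{killQ} would contradict the maximality of $N$. Finally, abelian subgroups of $K$ are torsion-free and locally cyclic, so $K$ contains no $\Z/p\Z$ and no $\mathbb{J}_p$.
\end{proof}

\begin{remark}
All abelian subgroups of $K$ satisfy (2), although $K$ fails even (4). Hence none of (2), (3) and (4) can be characterized by a list of forbidden abelian subgroups. The groups $G_2$ and $G_3$ have cardinality $2^{\aleph_0}$, which is the least possible for Theorem~\ref{hier}(a) and~(b), by the results of Corson recalled in the introduction.
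\end{remark}

\begin{thebibliography}{00}

\bibitem{Baumslag} G. Baumslag, {\em Residual nilpotence and relations in free groups}, Journal of Algebra {\bf 2} (1965) 271--282.

\bibitem{BS} G. Baumslag and A. Steinberg, {\em Residual nilpotence and relations in free groups}, Bulletin of the American Mathematical Society {\bf 70} (1964) 283--284.

\bibitem{BF} J. Brazas and H. Fischer, {\em Test map characterizations of local properties of fundamental groups}, Journal of Topology and Analysis {\bf 12} (2020) 37--85.

\bibitem{CCK} G.R. Conner, S.M. Corson and C. Kent, {\em Homomorphisms from topological groups to inverse limits}, Preprint (arXiv:2607.01411).

\bibitem{CHKP} G.R. Conner, W. Herfort, C. Kent and P. Pave\v{s}i\'c, {\em A canonical splitting of the first homology group of Peano continua}, Preprint (arXiv:2608.16780).

\bibitem{Corson2019} S.M. Corson, {\em The number of homomorphisms from the Hawaiian earring group}, Journal of Algebra {\bf 523} (2019) 34--52.

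\bibitem{Corson2025} S.M. Corson, {\em The double cone group is isomorphic to the archipelago group}, Preprint (arXiv:2509.11744).

\bibitem{Dudley} R.M. Dudley, {\em Continuity of homomorphisms}, Duke Mathematical Journal {\bf 28} (1961) 587--594.

\bibitem{Dugundji} J. Dugundji, {\em Absolute neighborhood retracts and local connectedness in arbitrary metric spaces}, Compositio Mathematica {\bf 13} (1958) 229--246.

\bibitem{Eda1992} K. Eda, {\em Free $\sigma$-products and noncommutatively slender groups}, Journal of Algebra {\bf 148} (1992) 243--263.

\bibitem{Eda2011} K. Eda, {\em Atomic property of the fundamental groups of the Hawaiian earring and wild locally path-connected spaces}, Journal of the Mathematical Society of Japan {\bf 63} (2011) 769--787.

\bibitem{EF} K. Eda and H. Fischer, {\em Cotorsion-free groups from a topological viewpoint}, Topology and its Applications {\bf 214} (2016) 21--34 (arXiv:1409.0567).

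\bibitem{EK} K. Eda and K. Kawamura, {\em The fundamental groups of one-dimensional spaces}, Topology and its Applications {\bf 87} (1998) 163--172.

\bibitem{Groves} J.R.J. Groves, {\em Varieties of soluble groups and a dichotomy of P. Hall}, Bulletin of the Australian Mathematical Society {\bf 5} (1971) 391--410.

\bibitem{HH} W. Herfort and W. Hojka, {\em Cotorsion and wild homology}, Israel Journal of Mathematics {\bf 221} (2017) 275--290.

\bibitem{Higman} G. Higman, {\em Unrestricted free products, and varieties of topological groups}, Journal of the London Mathematical Society {\bf 27} (1952) 73--81.

\bibitem{Robinson} D.J.S. Robinson, A course in the theory of groups, second edition, Springer, 1996.

\end{thebibliography}

\end{document}
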